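\documentclass[aps,prd,twocolumn]{revtex4}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\im}{\operatorname{Im}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ho}{\hat\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}


\title{A frequency barrier to Hawking radiation from laser pulse filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models in one space dimension predict that the horizons carried by a laser
pulse filament emit Hawking radiation. We prove a bound on the vacuum emission
of a smooth refractive index perturbation that holds in three dimensions, to all
orders, for arbitrary dispersion and for any lifetime of the horizon. It shows
that diffraction suppresses the Hawking process below a laser power that grows,
up to logarithms, as the square of the pulse duration. It also shows that a
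uniformly moving perturbation with no structure faster than 80 fs cannot account
for the photons reported at 90 degrees from Bessel filaments.
\end{abstract}

\maketitle

Hawking showed that a horizon turns vacuum fluctuations into thermal radiation
\cite{hawking}, and Unruh recognized that waves in a moving medium should do the
same \cite{unruh}. In optics the motion may be supplied by a laser pulse, whose
intensity $I$ creates a travelling refractive index perturbation (RIP)
$\delta n=n_2I$ \cite{philbin}. Belgiorno et al.\ generated such a RIP with a
filament in fused silica and detected photons at 90 degrees to its axis
\cite{belgiorno}. They attributed these to Hawking radiation because the
spectrum matched the window
\begin{equation}\label{window}
n_0(\omega)<c/v<n_0(\omega)+\delta n ,
\end{equation}
in which a RIP of velocity $v$ has a phase velocity horizon on the background
index $n_0$.

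This interpretation was contested. Sch\"utzhold and Unruh pointed to the short
lifetime of the pulse, its small area and the lack of a group velocity horizon
\cite{comment}. Replacing dispersion by a mass term, they then estimated that too
few photons are created unless the pulse has small-scale structure \cite{US}.
Liberati et al.\ considered very steep fronts \cite{LPV}, and Finazzi and
Carusotto derived kinematic constraints on sideways emission \cite{FC1}. The
horizon itself is by now well understood in one space dimension, with dispersion
included \cite{FC2,LSU,trevisan,subcritical}, and stimulated emission has been
observed in fibres \cite{drori,procopio}. For a RIP localized in three
dimensions, however, photon numbers have been obtained from perturbation theory
\cite{SPS,superluminal,sloan}. That does not decide the matter. The phase
$\delta n\,\omega L/c$ acquired along a filament of length $L$ exceeds 100 in
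Ref.~\cite{belgiorno}, and the exponential frequency shift at a horizon is not a
perturbative effect.

In this Letter we bound the emission of a three-dimensional RIP without expanding
in $\delta n$, keeping both polarizations, dispersion and absorption. To create a
photon, a wave must be carried from negative to positive frequency. We show that
a band of frequencies in which the RIP is a weak scatterer acts as a tunnelling
barrier to this process, however strong the scattering outside the band. For a
filament, diffraction always provides such a band. The one-dimensional prediction
then fails even for a perfect horizon that lives for many $e$-folding times.

We set $\hbar=c=1$ and consider a homogeneous isotropic dielectric with one
Kerr-active resonance, as in Refs.~\cite{FC2,LSU}. Its amplitude $Z$, a vector
field, contributes $\sqrt\chi\,Z$ to the polarization and obeys
\begin{equation}\label{osc}
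\Omega^{-2}\partial_t^2Z+t_0\partial_tZ+[1-\eta(t,\bx)]Z=\sqrt\chi\,E ,
\end{equation}
apart from the quantum noise that accompanies the damping $t_0>0$. The
unperturbed permittivity is $\varepsilon=\varepsilon_b+\chi r$, where
$r=(1-\omega^2/\Omega^2-i\omega t_0)^{-1}$ and $\varepsilon_b(\omega)$ is any
causal, passive background. The RIP is the real function $\eta$, with
$\chi\eta\simeq2n_0\delta n$. Eliminating $E$ with Maxwell's equations gives
$Z=Z_0+G\eta Z$, where $Z_0$ is the unperturbed field and
\begin{equation}\label{G}
G(\omega,\bk)=r+\chi r^2\left[\frac{P_T}{k^2/\omega^2-\varepsilon}
-\frac{P_L}{\varepsilon}\right].
\end{equation}
Here $P_T$ and $P_L$ are the transverse and longitudinal projectors. On their
ranges $1/G=1/r-\chi/(\kappa-\varepsilon_b)$, with $\kappa=k^2/\omega^2$ and
$\kappa=0$ respectively. Taking the imaginary part yields
\begin{equation}\label{passG}
\operatorname{sgn}(\omega)\,\im G\ge t_0|\omega|\,G^\dagger G .
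\end{equation}

The field is quantized in the standard way for an absorbing medium \cite{HB}. In
a unit quantization volume,
$Z_0=\sum_\alpha w_\alpha e^{i\bk_\alpha\cdot\bx-i\omega_\alpha t}a_\alpha
+\text{h.c.}$, with $\omega_\alpha>0$. The sum of
$w_\alpha w_\alpha^\dagger\,\delta(\omega-\omega_\alpha)$ at fixed $\bk$ is
$\im G/\pi$. For the photons of a transparent spectral range this gives
\begin{equation}\label{dos}
\sum_\alpha|w_\alpha|^2\delta(\omega-\omega_\alpha)
=\frac{\chi r^2n_0\,\omega^3}{2\pi^2}.
\end{equation}
We want the number $N_\alpha$ of quanta left in mode $\alpha$ when the initial
state is the vacuum.

We assume that $\eta$ continues analytically to the strip $|\im t|\le s$, where
\begin{equation}\label{strip}
|\eta(t+i\sigma,\bx)|\le U(\bx)\le U_0 .
\end{equation}
This is what we mean by a RIP with no structure faster than $s$. For a Gaussian
envelope $e^{-t^2/\tau^2}$ we may take $s=\tau$, and $U$ is then $e$ times the
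local peak of $\eta$. The RIP may accelerate, split or change shape. We require
only that $\int\sup_\bx|\eta|\,dt$ and the space-time volume
\begin{equation}\label{vol}
\cV=\sup_{|\sigma|\le s}\int dt\,d^3x\,\frac{|\eta(t+i\sigma,\bx)|^2}{U(\bx)}
\end{equation}
be finite. The scattering strength at frequency $\omega$ is measured by the
Birman--Schwinger operator $K(\omega)=U^{1/2}G(\omega)U^{1/2}$, which acts on
functions of $\bx$. Suppose that
\begin{equation}\label{band}
\|K(\omega)\|\le\theta\le\tfrac12\quad\text{for }|\omega|\le\omega_c ,
\end{equation}
and define
\begin{gather}
\Delta=e^{-s\omega_c},\qquad \mu=\min\{1,\,t_0\omega_c/U_0\},\nonumber\\
\rho=\max\Big\{\frac{\Delta^2}{\mu},\ \sup_{0<\nu\le\omega_c}
e^{-2s\nu}\|\im K(-\nu)\|\Big\}.\label{defs}
\end{gather}
Our main result is that, if $\Delta^2\le\mu/64$, every mode satisfies
\begin{equation}\label{main}
N_\alpha\le50\,|w_\alpha|^2\,\cV\rho
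\left(e^{-s\omega_\alpha}+\frac{8\Delta}{\mu}\right)^{2}.
\end{equation}
Moreover, if $N^{(1)}_\alpha$ is the number given by first-order perturbation
theory, then
\begin{equation}\label{born}
\frac{\big|\sqrt{N_\alpha}-\sqrt{N_\alpha^{(1)}}\,\big|}{|w_\alpha|\sqrt{\cV}}
\le3\theta\sqrt\rho\,e^{-s\omega_\alpha}+\frac{51\Delta}{\mu}.
\end{equation}
We note that $\rho\le1/2$, and that the duration of the RIP appears only in $\cV$,
where it enters linearly. No smallness is assumed for $|\omega|>\omega_c$, where
there may be guided modes, horizons of either kind, and resonators formed between
them. The damping may be extremely weak, since $s\omega_c$ has to compete only with
$\ln(1/\mu)$.

The proof combines a Manley--Rowe balance of quanta \cite{MR} with exponential
weights of the Combes--Thomas type \cite{CT}, applied along the frequency axis.
The weights are produced by a shift to complex time, as in adiabatic theory
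\cite{JKP}. Localization in frequency has also been studied for classical waves
in periodically modulated media \cite{nick}. Below, $\ho=i\partial_t$, and norms
and scalar products are those of $L^2(dt\,d^3x)$. There are four steps:

(i) \emph{Reduction to a classical wave.} The coupling $-\frac12\int\eta Z^2$
gives
\[
a_\alpha^{\rm out}=a_\alpha+i\int dt\,d^3x\;\bar w_\alpha\!\cdot\eta Z\,
e^{-i\bk_\alpha\cdot\bx+i\omega_\alpha t}.
\]
The number $N_\alpha$ is the sum of the squared moduli of the coefficients of all
the $a^\dagger_{\alpha'}$ in this expression. Equivalently, $\sqrt{N_\alpha}$ is
the supremum of the modulus of the integral when $Z$ is the classical solution
seeded by a normalized superposition of negative-frequency modes. Such a seed is
$Z_0=|2\im G|^{1/2}C$, where $\|C\|=1$ and $C$ contains only $\omega<0$. Put
$f=\eta/U$, $\psi=U^{1/2}Z$ and $\psi_0=U^{1/2}Z_0$. Then
\begin{equation}\label{LS}
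\psi=\psi_0+y,\qquad y=Kp,\qquad p=f\psi ,
\end{equation}
and $\sqrt{N_\alpha}=\sup_C|\langle q,\psi\rangle|$, with
$q=U^{-1/2}\eta\,w_\alpha e^{i\bk_\alpha\cdot\bx-i\omega_\alpha t}$. Since
$e^{-s\ho}$ replaces $t$ by $t-is$,
\begin{equation}\label{q}
\|q\|\le|w_\alpha|\sqrt\cV,\qquad
\|e^{-s\ho}q\|\le e^{-s\omega_\alpha}|w_\alpha|\sqrt\cV .
\end{equation}
Equation (\ref{passG}) and $U\le U_0$ imply
\begin{equation}\label{passK}
\operatorname{sgn}(\omega)\im K\ge\mu K^\dagger K\quad\text{for }|\omega|>\omega_c .
\end{equation}
Hence $\|K(\omega)\|\le1/\mu$ at all frequencies, $\psi_0$ is square integrable,
and $\|e^{s\ho}\psi_0\|^2\le2\rho$. The field $y$ is square integrable too.
Indeed, the response of a passive medium to a kick is bounded in time and
$\sup_\bx|\eta|$ is integrable, so Gronwall's inequality bounds $y(t)$ in
$L^2(d^3x)$ uniformly in $t$. It follows that $p$, and with it $y=Kp$, has finite
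norm.

(ii) \emph{Tunnelling across the band.} Let $y_+$ and $y_-$ be the parts of $y$
with $\omega>\omega_c$ and $\omega<-\omega_c$. Let $K_B$ equal $K$ inside the
band and zero outside. Solving Eq.~(\ref{LS}) for the part inside the band gives
\begin{equation}\label{split}
\psi=W(\psi_0+y_-)+Wy_+,\qquad W=(1-K_Bf)^{-1}.
\end{equation}
The operators $e^{\pm s\ho}fe^{\mp s\ho}$ multiply by $f(t\pm is)$, so their norm
is at most one, and $K_B$ commutes with $\ho$. The geometric series for $W$
therefore converges in each of the three norms $\|\cdot\|$ and
$\|e^{\pm s\ho}\cdot\|$. In each of them $\|W\|\le2$ and $\|W-1\|\le2\theta$.
Define
\[
S=\|e^{s\ho}\psi_0\|+\Delta\|y_-\|,\qquad Y_b=\|e^{-s|\ho-b|}\psi\| .
\]
We bound $e^{-s|\omega-b|}$ by $e^{s(\omega-b)}$ in the first term of
Eq.~(\ref{split}) and by $e^{-s(\omega-b)}$ in the second. This gives
\begin{equation}\label{Y}
Y_b\le2e^{-sb}S+2e^{sb}\Delta\|y_+\| .
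\end{equation}

(iii) \emph{Balance of quanta.} Let $\Pi_b$ project on $\omega>b$, with
$0\le b\le\omega_c$. Because $f$ is real,
\[
F_b\equiv\im\langle p,\Pi_b\psi\rangle
=\im\langle f(1-\Pi_b)\psi,\Pi_b\psi\rangle .
\]
This measures the flux of quanta through the frequency $b$. We insert
$e^{s(\ho-b)}$ in the left entry and its inverse in the right one, and obtain
\begin{align}
|F_b|&\le\|e^{-s|\ho-b|}(1-\Pi_b)\psi\|\,\|e^{-s|\ho-b|}\Pi_b\psi\|\nonumber\\
&\le Y_b^2/2 .\label{flux}
\end{align}
On the other hand $\Pi_b\psi_0=0$, so that
$F_b=\langle p,\Pi_b\im K\,p\rangle\ge\mu\|y_+\|^2$ by Eq.~(\ref{passK}). Thus
$\sqrt{2\mu}\,\|y_+\|\le Y_b$. We now choose $e^{sb}=\sqrt{2\mu}/(4\Delta)$, which
lies between $1$ and $1/\Delta$ because $64\Delta^2\le\mu\le1$. The last term of
Eq.~(\ref{Y}) can then be absorbed on the left, and we find
\begin{equation}\label{yplus}
\|y_+\|\le8\Delta S/\mu,\qquad Y_0\le9S/4 .
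\end{equation}
The second inequality follows from the first and Eq.~(\ref{Y}) at $b=0$.

For the negative frequencies let $J^2=\langle p,(1-\Pi_0)|\im K|\,p\rangle$. The
identity $\im\langle p,\psi\rangle=0$ reads
$J^2=\im\langle p,\psi_0\rangle+F_0$. The form of the seed gives
$|\langle p,\psi_0\rangle|\le\sqrt2J$. Hence $J^2\le\sqrt2J+Y_0^2/2$, and with
Eq.~(\ref{passK})
\begin{equation}\label{yminus}
\sqrt\mu\,\|y_-\|\le J\le\sqrt2+Y_0/\sqrt2 .
\end{equation}
Since $\Delta/\sqrt\mu$ exceeds neither $\sqrt\rho$ nor $1/8$,
Eqs.~(\ref{yplus}) and (\ref{yminus}) give $\Delta\|y_-\|\le\sqrt{2\rho}+S/5$.
Therefore
\begin{equation}\label{S}
S\le\tfrac52\sqrt{2\rho}\le\tfrac52 .
\end{equation}

(iv) \emph{The emitted quanta.} We pair $q$ with the first term of
Eq.~(\ref{split}) using the weights $e^{\mp s\ho}$, and with the second term using
no weight. By Eqs.~(\ref{q}) and (\ref{yplus}),
\[
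|\langle q,\psi\rangle|\le2S\,|w_\alpha|\sqrt\cV\,
\big(e^{-s\omega_\alpha}+8\Delta/\mu\big),
\]
and Eq.~(\ref{S}) turns this into Eq.~(\ref{main}). The first-order amplitude is
$\langle q,\psi_0\rangle$, and $\psi-\psi_0=(W-1)\psi_0+Wy_-+Wy_+$. In units of
$|w_\alpha|\sqrt\cV$, these three terms contribute at most
$2\theta\sqrt{2\rho}\,e^{-s\omega_\alpha}$, $2\Delta\|y_-\|\le11\Delta/\mu$ and
$2\|y_+\|\le40\Delta/\mu$. This proves Eq.~(\ref{born}).

We now show that every filament has a band of the form (\ref{band}). Let
$k_0=\omega\sqrt\varepsilon$, with $\im k_0\ge0$. The spatial kernel of
$P_T/(k^2-k_0^2)$ at separation $\mathbf R$ is
\[
\frac{e^{ik_0R}}{4\pi R}+\frac{\nabla\nabla}{k_0^2}\,\frac{e^{ik_0R}-1}{4\pi R}.
\]
Its eigenvalues are $2h/(4\pi R)$ along $\mathbf R$ and
$(e^{ik_0R}-h)/(4\pi R)$ across it, where $h=\int_0^1xe^{ik_0Rx}dx$. As
$|h|\le1/2$, its norm is at most $3/(8\pi R)$, whatever the dispersion. The Schur
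test with the trial function $U^{1/2}$ then gives
\begin{align}
\|K(\omega)\|\le{}&U_0\Big(|r|+\frac{\chi|r|^2}{|\varepsilon|}\Big)\nonumber\\
&+\frac32\,|r|^2\omega^2\sup_\bx\int\frac{\chi U(\bx')\,d^3x'}{4\pi|\bx-\bx'|}.
\label{newton}
\end{align}
Suppose that $U$ vanishes outside $0\le z\le L$ and that
$\int\chi U\,dx\,dy\le\cA$ at each $z$. A slice at axial distance $\zeta$
contributes most to the last integral when it is a centred uniform disc of radius
$R_0=(\cA/\pi\chi U_0)^{1/2}$. Its contribution per unit length is then
$\chi U_0[(R_0^2+\zeta^2)^{1/2}-|\zeta|]/2$. Integration over $|\zeta|\le L/2$
bounds the supremum by $\cA\cL/2\pi$, where
\[
\cL=\operatorname{arsinh}(L/2R_0)+\tfrac12 .
\]
Equation (\ref{band}) therefore holds with $\theta=1/2$ and
\begin{equation}\label{wc}
\omega_c=(\cA\cL)^{-1/2},
\end{equation}
provided that $|r|^2\le1.04$ in the band and the first term of
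Eq.~(\ref{newton}) is below $1/4$ there. Both provisos are easily met by a Kerr
perturbation.

The area $\cA$ is fixed by the peak power $P$ of the pulse. For a Gaussian
envelope and $s=\tau$ it is $\cA=2e\,n_0n_2P$. With the critical power for
self-focusing $P_{\rm cr}=1.862\lambda_p^2/(4\pi n_0n_2)$ \cite{fibich} and the
pump frequency $\omega_p=2\pi/\lambda_p$, this becomes
$\cA\le32P/(P_{\rm cr}\omega_p^2)$. The leakage term $8\Delta/\mu$ in
Eq.~(\ref{main}) is thus smaller than $e^{-\Lambda}$, for any $\Lambda>0$,
whenever
\begin{equation}\label{power}
\frac{P}{P_{\rm cr}}\le
\frac{(\omega_p\tau)^2}{32\,\cL\,[\Lambda+\ln(8/\mu)]^2}.
\end{equation}
Neither the pulse velocity nor the window (\ref{window}) appears in this
condition, and the propagation length enters only through logarithms. The same
condition ensures that $\Delta^2\le\mu/64$. A single filament carries a power of
the order of $P_{\rm cr}$ \cite{couairon}, so it obeys Eq.~(\ref{power}) as soon
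as it contains sufficiently many optical cycles.

It is instructive to apply this to the case most favourable to the horizon, a
medium with negligible dispersion and absorption in the band. Then only the second
term of Eq.~(\ref{newton}) contributes to $\im K$, and
$\rho\le\cA\cL/(2e\tau)^2$ once $\Delta$ is negligible. Also
$\chi\cV\le\sqrt{\pi/2}\,\cA L\tau$. Apart from the leakage term,
Eqs.~(\ref{dos}) and (\ref{main}) limit the total number of photons in the
dispersionless range to
\begin{equation}\label{total}
N\le0.05\,n_0\,\cL\left(\frac{\cA}{\tau^2}\right)^{2}\frac{L}{\tau}.
\end{equation}
The one-dimensional theory gives instead a number proportional to the surface
gravity times the lifetime, that is to $\delta n\,L/\tau$, independently of the
width. It also predicts that the trailing horizon shifts these quanta to a
frequency $\omega$ after about $\ln(\omega\tau)$ $e$-foldings. Equations
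(\ref{main}) and (\ref{total}) exclude both predictions for a thin filament. The
reason is that waves of frequency near $1/\tau$ diffract out of the RIP long
before a horizon can act on them.

For numerical values we identify the active resonance with the strongest
ultraviolet term of the silica Sellmeier formula, $\chi=0.70$ and
$\Omega=92\ \mu$m$^{-1}$ \cite{malitson}. We take $t_0=10^{-13}\ \mu$m, which
amounts to an absorption length above 1000 km at $1.55\ \mu$m. As material inputs
we use $0.1\le|\varepsilon|\le20$ for $|\omega|\le1\ \mu$m$^{-1}$ and
$0.1\le|\varepsilon|\le2.1$ for $1\le|\omega|\le2.5\ \mu$m$^{-1}$, in line with
the optical constants of silica glass \cite{kitamura}. We count all photons
between 700 and 1000 nm, a range over which the integral of Eq.~(\ref{dos}) is
less than $100\chi\ \mu$m$^{-4}$.

Consider a 1 ps pulse ($\tau=180\ \mu$m) at 1055 nm, with $P=P_{\rm cr}$ and
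$\delta n=10^{-3}$. Then $\cA=0.90\ \mu$m$^2$, $R_0=6.0\ \mu$m and $U_0=0.011$.
For $L=2$ cm we have $s\omega_c>64$ and $\mu>3\times10^{-12}$, and
Eq.~(\ref{main}) allows fewer than $10^{-20}$ photons per pulse. Suppose now that
the filament could be sustained for 10 m. This corresponds to about 50
$e$-foldings at the steepest point of the envelope, where the one-dimensional
theory needs only seven. We still have $s\omega_c>49$ and
$\mu>2\times10^{-12}$, and the bound is below $10^{-4}$ photons per pulse.

The Bessel pulses of Ref.~\cite{belgiorno} carry a much larger power in their
rings, so Eq.~(\ref{power}) does not cover them. Their uniform motion, however,
provides a second barrier that is independent of the width. Let $\eta$ and $U$
depend only on $(\xi,\bx_\perp)$ and on $\bx_\perp$ respectively, with
$\xi=t-z/v$. Then $\omega'=\omega-vk_z$ is conserved. As is usual for such a
pulse, we take the emission to be that of the stationary scattering solutions,
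for which $\psi$ is square integrable in $\xi$ and $\bx_\perp$. At fixed $\omega'$
these obey Eq.~(\ref{LS}) with $t$ replaced by $\xi$ and with $G$ evaluated at
$k_z=(\omega-\omega')/v$. Equation (\ref{passG}) is unchanged, so steps
(i)--(iv) apply as they stand. Hence Eqs.~(\ref{main}) and (\ref{born}) hold for
the quanta emitted over a length $L$, with $\cV$ integrated over that length. The
band condition (\ref{band}) is now needed only at the $\omega'$ of the detected
photon.

In the experiment $1/v=1.4533$ \cite{US}, and the collecting lens had a numerical
aperture below $1/4$ \cite{LPV}. Since $k_z$ is conserved at the side face of the
sample, the photons we count have $|k_z|\le\omega/4$ and therefore
$\omega'\ge5.2\ \mu$m$^{-1}$. At such $\omega'$,
\[
\frac{k^2}{\omega^2}\ge\frac{1}{v^2}\Big(\frac{\omega'}{|\omega|}-1\Big)^2
\ge\begin{cases}37,&|\omega|\le1\ \mu\text{m}^{-1},\\
2.4,&|\omega|\le2.5\ \mu\text{m}^{-1}.\end{cases}
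\]
The bracket in Eq.~(\ref{G}) thus has norm at most 10, and $\|K\|\le8.1\,U_0$ up
to $\omega_c=2.5\ \mu$m$^{-1}$. We allow $|\delta n|$ to reach $10^{-2}$ throughout
the strip, ten times the nominal value, so that $U_0=0.043$ and
$\mu>5\times10^{-12}$. Next, $\chi\cV$ is at most the largest integral of
$|\chi\eta|$ along a line of the strip. On the real axis this is $2n_0n_2L$ times
the pulse energy, or $6\times10^8\ \mu$m$^4$ for 1.2 mJ and 2 cm. We allow
$10^{10}\ \mu$m$^4$. For $s=24\ \mu$m, or 80 fs, we have $\Delta=e^{-60}$, and
Eq.~(\ref{main}) gives
\begin{equation}\label{expt}
N<10^{-14}\ \text{photons per pulse}
\end{equation}
for any transverse profile. The observed rate was about one photon in ten pulses
\cite{US}.

Finally, we return to the meaning of Eq.~(\ref{window}). Take a planar RIP of
peak value $U$, neglect absorption, and set $\omega'=0$ and $\bk_\perp=0$. For
transverse waves $1/G=1/r-\chi/(v^{-2}-\varepsilon_b)$, so the condition $UG>1$
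reads
\[
\varepsilon_b+\chi r<v^{-2}<\varepsilon_b+\chi/(r^{-1}-U).
\]
This is exactly Eq.~(\ref{window}). The window therefore marks frequencies at
which the RIP scatters strongly. Whether vacuum fluctuations can reach those
frequencies depends on the barrier that lies below them.

We also underline what has not been shown. Our inequalities are upper bounds, and
we do not prove that Hawking emission sets in once Eq.~(\ref{power}) is violated.
They give no useful limit for few-cycle pulses, for shock fronts such as those of
Ref.~\cite{LPV}, or for the part of the nonlinear response that oscillates at
twice the carrier frequency. For this reason they do not constrain the
spontaneous filament data of Ref.~\cite{belgiorno} or the fibre experiments
\cite{drori,procopio}. Equation (\ref{expt}) concerns steady emission from the
vacuum inside the glass, and it does not identify the origin of the light that was
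observed.

In summary, a band of frequencies in which a smooth RIP scatters weakly limits its
vacuum emission to all orders, and reduces it to the first-order result within the
explicit error (\ref{born}). A horizon on the axis of a filament is thus not
sufficient for Hawking radiation. In a bulk medium the pulse must also be wide
enough to hold the long waves at which the process begins. Up to logarithms, this
requires a power of at least the order of $P_{\rm cr}(\omega_p\tau)^2$.

\end{document}
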